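\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\KL}[2]{\mathcal{D}_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\TV}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\title{Isotropy and One Tangent Plane: A Short Proof of\\
Accelerated Sampling for Log-Concave Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a distribution on the $k$-element subsets of $[n]$ whose generating
polynomial $g_\mu$ is log-concave. Anari and Derezi\'nski proved that good
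overestimates of the marginals allow one to sample from $\mu$, to total variation
error $\epsilon$, in time $\operatorname{poly}(k,\log(1/\epsilon))$. We give a
short and self-contained proof. It consists of three substitutions into the
inequality saying that $\log g_\mu$ lies below its tangent plane at the all-ones
vector. The proof does not subdivide the ground set, uses no exchange property,
and assumes no mixing theorem for the down-up walk. The resulting algorithm makes
$O(k^3\log(2k)\log(1/\epsilon))$ queries to $\mu$.
\end{abstract}

\section{Introduction}

Sampling from a continuous log-concave density becomes much cheaper once the
density has been rescaled to isotropic position. Anari and Derezi\'nski
\cite{AD20} found a discrete counterpart of this phenomenon, in which the
marginals of a random set play the part of the covariance matrix. Here we prove
their sampling theorem directly from the definition of log-concavity.

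A nonzero density $\mu:\binom{[n]}{k}\to\R_{\geq0}$, with $k\geq1$, defines a
random set $S$ by $\Prob[S]\propto\mu(S)$. We assume that its generating
polynomial
\[
  g_\mu(z)=\sum_{S\in\binom{[n]}{k}}\mu(S)\,z^S,
  \qquad z^S:=\prod_{i\in S}z_i,
\]
is log-concave on $\R_{\geq0}^n$. Uniform distributions on matroid bases and
determinantal point processes of fixed size are examples. The standard sampler is
the down-up walk \cite{ALOV19}, which deletes a uniformly random element of the
current set and then completes the remainder $T$ by an element $a$ chosen with
probability proportional to $\mu(T+a)$. Each step examines the whole ground set.
The following theorem removes this dependence on $n$.

\begin{theorem}\label{thm:main}
Let $\mu:\binom{[n]}{k}\to\R_{\geq0}$ have a log-concave generating polynomial.
Let $p$ be a probability distribution on $[n]$ and let $K$ be a given number with
\[
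  p_i\ \geq\ \frac{\Prob_{S\sim\mu}[i\in S]}{K}\qquad\text{for all }i\in[n].
\]
Suppose that we can evaluate $\mu$ and $p$, and that an oracle $\Oc$ supplies
independent samples from $p$. There is an algorithm which, started at any
$S_0\in\supp(\mu)$ and given $0<\epsilon\leq1/2$, returns a set whose law is
within $\epsilon$ of $\mu$ in total variation. It makes
\[
  O\bigl(kK\log(1/\epsilon)\bigr)\ \text{calls to }\Oc
  \quad\text{and}\quad
  O\bigl(k^2K\log(2k)\log(1/\epsilon)\bigr)\ \text{queries to }\mu,
\]
and runs in time $\operatorname{poly}(K)\log(1/\epsilon)$.
\end{theorem}

Summing the hypothesis over $i$ shows that $K\geq k$. The case $K=k+O(1)$ is the
main theorem of \cite[Theorem~1]{AD20}, whose proof uses
$O(k^3\log^2(k/\epsilon))$ queries. As in that work, oracle calls and arithmetic
operations have unit cost. The starting set is left implicit in their statement,
but their algorithm also takes it as input. Remark~\ref{rem:start} shows that no
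algorithm can do without it.

\subsection{Related Work}

The proof in \cite{AD20} has two levels. An outer Markov chain restricts $\mu$ to
the current set together with about $k^2$ random elements, and the down-up walk
samples from the restriction. The outer chain is analyzed by a coupling. The
coupling needs a negative dependence inequality, which is derived from the entropy
contraction theorem of Cryan, Guo and Mousa \cite{CGM21} and then extended to
weights by subdividing elements.

The simplest earlier route that we know combines three later papers.
\begin{itemize}
\item Anari, Derezi\'nski, Vuong and Yang \cite{ADVY22} subdivide $\mu$ into a
  nearly isotropic distribution and bound the outer transition probabilities from
  below by an averaging argument. This replaces the coupling and allows $K=O(k)$.
\item Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV21} show that a tangent
  bound on $g_\mu$ is equivalent to entropic independence. This supplies the
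  inequality used in \cite{ADVY22}, and also a shorter proof of the theorem of
  \cite{CGM21}.
\item Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV21} show that the
  down-up walk mixes in $O(k\log k)$ steps from every state. They establish a
  $2^{O(k)}$-approximate exchange property, and deduce that the walk is
  $2^{O(k^2)}$-warm conditionally on all initial elements having been replaced.
\end{itemize}
The last ingredient is needed because the restricted distribution may give the
current set an arbitrarily small probability, so entropy contraction alone gives
no bound in terms of $k$. For the narrower class of strongly Rayleigh
distributions, Anari, Liu and Vuong \cite{ALV22} reduce the size of the
restriction to nearly linear in $k$.

\subsection{Techniques}

We keep the two-level scheme of \cite{AD20}. Everything we need about it comes
from the tangent inequality \eqref{eq:tangent} below, applied to $\mu$, its
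reweightings and their conditionings, at three kinds of points $z$.
\begin{enumerate}
\item \emph{A random vector of normalized counts.} This shows that the outer chain
  mixes in one step (Lemma~\ref{lem:outer}). The averaging strategy is that of
  \cite{ADVY22}; for $k=1$ it is the minorization argument of Andrieu, Lee and
  Vihola \cite{AnLV18}. We carry it out on the counts themselves. One multinomial
  identity then gives both stationarity and mixing, and no subdivided distribution
  has to be constructed or analyzed.
\item \emph{The all-ones vector with two coordinates raised.} This shows that
  conditioning on one element increases the probability of another by at most a
  constant factor. It is a crude form of the correlation bounds in
  \cite{HSW22,AD20}. Our main observation is that this bound suffices for a warm
  start: if the elements are replaced \emph{in order}, the probability of the
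  outcome is an explicit product, which can be compared with $\mu$ term by term
  (Lemma~\ref{lem:scan}). The idea that replacing every element gives a warm start
  is from \cite{ALOVV21}, but their exchange property is no longer needed.
\item \emph{A ratio of marginals.} This gives entropy contraction
  (Lemma~\ref{lem:entropy}). The statement is from \cite{CGM21} and the argument
  follows \cite{AJKPV21}. We include it so that the proof is complete.
\end{enumerate}
Our inner sampler preserves its target exactly, so it only has to reach constant
accuracy. This is what makes the cost linear in $\log(1/\epsilon)$.

\section{Preliminaries}

We write $\one_A$ for the indicator vector of a set $A$ and $\one$ for the
all-ones vector. Logarithms are natural unless a base is shown. The algorithm uses
only ratios of values of $\mu$, so we normalize $\mu$ to be a probability
distribution. Its marginals are $q_i=\Prob_{S\sim\mu}[i\in S]$, and
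$\sum_iq_i=k$. An element with $p_i=0$ has $q_i=0$ and is never encountered, so we
assume $p_i>0$ for all $i$.

\subsection{Markov Chains}

Besides Jensen's inequality, we use three textbook facts \cite{CT06,LP17}. Here
$\KL{\nu}{\mu}=\E_{S\sim\nu}\log(\nu(S)/\mu(S))$.
\begin{itemize}
\item Data processing: $\KL{\nu Q}{\mu Q}\leq\KL{\nu}{\mu}$ for every Markov
  kernel $Q$.
\item Pinsker's inequality: $\TV{\nu-\mu}\leq\sqrt{\KL{\nu}{\mu}/2}$.
\item If $\mu Q=\mu$ and $\TV{Q(S,\cdot)-\mu}\leq1/4$ for every state $S$, then
  $\TV{Q^r(S,\cdot)-\mu}\leq2^{-r}$ for all $S$ and $r$.
\end{itemize}

\subsection{Log-Concave Polynomials}

For $z\in\R_{\geq0}^n$ with $g_\mu(z)>0$, define the reweighted distribution
$(z*\mu)(S)=\mu(S)z^S/g_\mu(z)$. For $T$ contained in a member of $\supp(\mu)$,
let $\mu_T$ be the law of $S\setminus T$, where $S\sim\mu$ is conditioned on
$T\subseteq S$.

\begin{lemma}\label{lem:tangent}
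If $g_\mu$ is log-concave, then so are $g_{z*\mu}$ and $g_{\mu_T}$. Moreover,
\begin{equation}\label{eq:tangent}
  g_\mu(z)\ \leq\ \exp\,\langle q,z-\one\rangle
  \qquad\text{for all }z\in\R_{\geq0}^n.
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant factor, $g_{z*\mu}$ is $g_\mu$ with its variables rescaled, and
$g_{\mu_T}$ is the pointwise limit as $c\to\infty$ of
$c^{-|T|}g_\mu|_{z_i=c\text{ for }i\in T}$. These operations preserve
log-concavity. The concave function $\log g_\mu$ has value $0$ and gradient $q$ at
$\one$, which gives \eqref{eq:tangent}.
\end{proof}

\subsection{Ordered Samples and Refresh Steps}

List the elements of $S\sim\mu$ in uniformly random order. Given that the first
$|T|<k$ entries form the set $T$, the next entry equals $a$ with probability
\[
  \mu(a\mid T):=\frac{\Prob_{R\sim\mu_T}[a\in R]}{k-|T|}.
\]
Thus every ordering $x_1,\dots,x_k$ of a set $X\in\supp(\mu)$ satisfies
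\begin{equation}\label{eq:chain}
  \prod_{j=1}^k\mu(x_j\mid x_1,\dots,x_{j-1})=\frac{\mu(X)}{k!}.
\end{equation}
To \emph{refresh} a position of such a list, let $T$ consist of the other $k-1$
entries, and put in that position an element $a\notin T$ drawn with probability
$\mu(a\mid T)\propto\mu(T+a)$. This resamples one coordinate of the law
\eqref{eq:chain} given the others, so it preserves that law. Refreshing a
uniformly random position performs a step of the down-up walk on the underlying
set.

\section{One-Step Mixing via Random Counts}\label{sec:outer}

In this section we analyze an idealized chain $P$ on $\supp(\mu)$. Put
$t=\lceil24kK\rceil$. Let $M_\ell\in\mathbb{Z}_{\geq0}^n$ count how often each
element occurs in $\ell$ independent draws from $p$. For a count vector $N$,
define $z(N)_i=N_i/(tp_i)$. From a state $S$, the chain moves as follows:
\begin{enumerate}
\item Call $\Oc$ a total of $t$ times and set $N=M_t+\one_S$.
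\item Draw the next state from $z(N)*\mu$.
\end{enumerate}
The second step is well defined because $\mu(S)z(N)^S>0$. Both lemmas below use
the identity
\begin{equation}\label{eq:count}
  \Prob[M_\ell=N]\;z(N)^A
  =\frac{\ell!}{(\ell-k)!\,t^k}\;\Prob[M_{\ell-k}+\one_A=N]
  \qquad(|A|=k\leq\ell).
\end{equation}
It is immediate from $\Prob[M_\ell=N]=\ell!\prod_ip_i^{N_i}/N_i!$, valid when
$\sum_iN_i=\ell$. Both sides vanish if $N_i=0$ for some $i\in A$.

\begin{lemma}\label{lem:posterior}
If $S\sim\mu$ and $N=M_t+\one_S$, then the conditional law of $S$ given $N$ is
$z(N)*\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:count} with $\ell=t+k$, we have $\Prob[N\mid S]=c(N)\,z(N)^S$ for a
factor $c(N)$ independent of $S$. Apply Bayes' rule.
\end{proof}

\begin{lemma}\label{lem:outer}
For all $S,S'\in\supp(\mu)$ we have $P(S,S')\geq\frac78\mu(S')$. In particular,
$\TV{P(S,\cdot)-\mu}\leq\frac18$.
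\end{lemma}

\begin{proof}
Let $y=z(M_{t-k}+\one_S+\one_{S'})$. Decrease the numerator below by dropping
$\one_S$, and then apply \eqref{eq:count} with $\ell=t$ and $A=S'$:
\[
  \frac{P(S,S')}{\mu(S')}
  =\E\,\frac{z(M_t+\one_S)^{S'}}{g_\mu(z(M_t+\one_S))}
  \ \geq\ \E\,\frac{z(M_t)^{S'}}{g_\mu(z(M_t+\one_S))}
  =\frac{t!}{(t-k)!\,t^k}\;\E\,\frac1{g_\mu(y)}.
\]
The first factor on the right is $\prod_{j<k}(1-j/t)\geq1-kK/t$. For the second,
note that $\E y_i\leq1+(\one_S+\one_{S'})_i/(tp_i)$ and $q_i/p_i\leq K$. So
\eqref{eq:tangent} and $e^{-u}\geq1-u$ give
\[
  \E\,\frac1{g_\mu(y)}\ \geq\ 1-\langle q,\E y-\one\rangle
  \ \geq\ 1-\frac{2kK}{t}.
\]
The product of the two bounds is at least $1-3kK/t\geq7/8$.
\end{proof}

\section{Warm Start and Entropy Contraction}\label{sec:inner}

In this section we sample from an arbitrary distribution $\mu$ with a log-concave
generating polynomial, using only refresh steps. It will later be $z(N)*\mu$. We
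first show that a single \emph{scan}, which refreshes positions $1,\dots,k$ in
this order, produces a warm start.

\begin{lemma}\label{lem:scan}
Scan any ordering $s_1,\dots,s_k$ of a set in $\supp(\mu)$. The law $\nu$ of the
resulting set satisfies $\nu(X)\leq e^{3k^2/2}\mu(X)$ for every $X$.
\end{lemma}

\begin{proof}
Suppose that $a,b\notin T$ are distinct and that $T+a+b$ lies in a member of
$\supp(\mu)$. Put $d=k-|T|\geq2$, let $R\sim\mu_T$, and write $u=\Prob[a\in R]$
and $v=\Prob[b\in R]$. Inequality \eqref{eq:tangent} for $\mu_T$ at
$z=\one+\one_{\{a\}}/u+\one_{\{b\}}/v$ gives
$\Prob[a,b\in R]/(uv)\leq g_{\mu_T}(z)\leq e^2$. Therefore
\begin{equation}\label{eq:pair}
  \mu(a\mid T+b)=\frac{\Prob[a,b\in R]}{(d-1)\,v}
  \ \leq\ \frac{e^2d}{d-1}\,\mu(a\mid T)\ \leq\ e^3\mu(a\mid T).
\end{equation}
Now let $x_1,\dots,x_k$ be a possible outcome of the scan, with underlying set
$X$. Every intermediate list $x_1,\dots,x_j,s_{j+1},\dots,s_k$ forms a set in
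$\supp(\mu)$. We may thus use \eqref{eq:pair} to remove the elements $s_i$ from
the conditions one at a time, and the probability of this outcome is
\[
  \prod_{j=1}^k\mu(x_j\mid x_1,\dots,x_{j-1},s_{j+1},\dots,s_k)
  \ \leq\ \prod_{j=1}^ke^{3(k-j)}\mu(x_j\mid x_1,\dots,x_{j-1})
  =e^{3\binom k2}\,\frac{\mu(X)}{k!}.
\]
Sum over the at most $k!$ outcomes with underlying set $X$.
\end{proof}

\begin{lemma}[\cite{CGM21,AJKPV21}]\label{lem:entropy}
Let $\nu$ be a distribution on $\supp(\mu)$, and let $\nu'$ be the law after one
down-up step from $\nu$. Then $\KL{\nu'}{\mu}\leq(1-1/k)\,\KL{\nu}{\mu}$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be a uniformly random ordering of a sample from $\nu$, and put
\[
  T_j=\{X_1,\dots,X_{j-1}\},\qquad
  c_j=\E\log\frac{\nu(X_j\mid T_j)}{\mu(X_j\mid T_j)}.
\]
By \eqref{eq:chain} applied to the conditioned distributions,
$c_j+\dots+c_k=\E\,\KL{\nu_{T_j}}{\mu_{T_j}}$. In particular,
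$c_1+\dots+c_k=\KL{\nu}{\mu}$. In the same way, $c_1+\dots+c_{k-1}$ is the
divergence between the laws obtained from $\nu$ and $\mu$ by deleting a uniformly
random element. The completion step sends these two laws to $\nu'$ and $\mu$, so
data processing gives $\KL{\nu'}{\mu}\leq c_1+\dots+c_{k-1}$. It therefore
suffices to show that $c_k$ is the largest of the $c_j$.

Fix a possible value $T$ of $T_j$, and set $z_a=\nu(a\mid T)/\mu(a\mid T)$, with
$0/0=0$. Since $\sum_a\mu(a\mid T)(z_a-1)=0$, inequality \eqref{eq:tangent} for
$\mu_T$ reads $g_{\mu_T}(z)\leq1$. By Jensen's inequality,
\[
  \E_{R\sim\nu_T}\log\frac{\mu_T(R)\,z^R}{\nu_T(R)}
  \ \leq\ \log g_{\mu_T}(z)\ \leq\ 0.
\]
Rearranging,
\[
  \KL{\nu_T}{\mu_T}\ \geq\ \E_{R\sim\nu_T}\log z^R
  =(k-j+1)\sum_a\nu(a\mid T)\log z_a.
\]
Averaging over $T$ gives $c_j+\dots+c_k\geq(k-j+1)c_j$. So each $c_j$ with $j<k$
is at most the average of the later terms, and downward induction gives
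$c_j\leq c_k$.
\end{proof}

Define the \emph{inner sampler} for $\mu$ as follows. Order the current set
uniformly at random, perform one scan, and then take $m=\lceil2k\log(8k)\rceil$
down-up steps.

\begin{corollary}\label{cor:inner}
The inner sampler preserves $\mu$. From any set in $\supp(\mu)$, its output is
within $1/8$ of $\mu$ in total variation.
\end{corollary}

\begin{proof}
A random ordering of $S\sim\mu$ has the law \eqref{eq:chain}, which every refresh
preserves. From an arbitrary start, Lemma~\ref{lem:scan} bounds the divergence
from $\mu$ after the scan by $3k^2/2$. By Lemma~\ref{lem:entropy} and Pinsker's
inequality, the final distance is at most $ke^{-m/(2k)}\leq1/8$.
\end{proof}

\section{Two-Level Sampling}

We now combine the two previous sections. One \emph{round} of the algorithm, from
the current set $S$, is the following:
\begin{enumerate}
\item Call $\Oc$ a total of $t$ times and set $N=M_t+\one_S$.
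\item Run the inner sampler for $z(N)*\mu$, starting at $S$, and move to its
  output $S'$.
\end{enumerate}
The algorithm performs $\lceil\log_2(1/\epsilon)\rceil$ rounds, beginning at
$S_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the transition matrix of a round. The distribution $z(N)*\mu$ has a
log-concave generating polynomial by Lemma~\ref{lem:tangent}, and $S$ lies in its
support, so Corollary~\ref{cor:inner} applies.

If $S\sim\mu$, then given $N$ the set $S$ has law $z(N)*\mu$ by
Lemma~\ref{lem:posterior}. The inner sampler preserves this law, so $(N,S')$ is
distributed as $(N,S)$. Hence $\mu Q=\mu$. For any fixed $S\in\supp(\mu)$,
Corollary~\ref{cor:inner} and Lemma~\ref{lem:outer} give
\[
  \TV{Q(S,\cdot)-\mu}
  \ \leq\ \TV{Q(S,\cdot)-P(S,\cdot)}+\TV{P(S,\cdot)-\mu}
  \ \leq\ \tfrac18+\tfrac18=\tfrac14.
\]
The error after $\lceil\log_2(1/\epsilon)\rceil$ rounds is therefore at most
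$\epsilon$.

We store only the at most $t+k$ nonzero coordinates of $N$. A refresh chooses
$a\notin T$ among these with probability proportional to $\mu(T+a)N_a/p_a$. Thus a
round makes $t=O(kK)$ calls to $\Oc$ and at most $(k+m)(t+k)=O(k^2K\log(2k))$
queries to $\mu$, and takes time $\operatorname{poly}(K)$.
\end{proof}

\begin{remark}[A starting set is necessary]\label{rem:start}
Split $[2k]$ into $k$ pairs uniformly at random, and let $\mu$ be the indicator of
the sets containing one element of each pair. Then $g_\mu$ is a product of
nonnegative linear forms, hence log-concave, and the uniform $p$ satisfies the
hypothesis with $K=k$. A fixed $k$-set lies in $\supp(\mu)$ with probability
$2^k/\binom{2k}{k}\leq(2k+1)2^{-k}$. Consider an algorithm that receives no
starting set and makes at most $L$ queries. Fix its randomness and the answers of
$\Oc$, and answer every query by $0$. The queries and the output are then at most
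$L+1$ sets that do not depend on the pairing. Unless one of them lies in
$\supp(\mu)$, the true execution is the same and its output is outside the
support. So the algorithm outputs a member of $\supp(\mu)$ with probability at
most $(L+1)(2k+1)2^{-k}$.
\end{remark}

\end{document}
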